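\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\def\er{\mathbb R}
\def\ce{\mathbb C}
\def\ef{\mathbb F}
\def\ep{\varepsilon}
\def\f{\boldsymbol{f}}
\def\h{\boldsymbol{h}}
\def\ext{\operatorname{ext}}
\def\di{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\numberwithin{equation}{section}

\title[Vector simpliciality by domination]{Vector simpliciality of function spaces via domination of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalenda and Spurn\'y characterized vector simpliciality of subspaces $H\subset C(K,E)$ which contain constants and separate points. We give a short proof of their theorem, for every compact space $K$ and every real or complex Banach space $E$. To move a vector measure to the boundary we move only its variation, and then recover a vector measure by the Hahn-Banach theorem. This makes measurable kernels, vector-valued dilation operators and measures on $K\times B_{E^*}$ unnecessary. The scalar case is not assumed; it is proved along the way. The same idea gives a short proof of the Saab-Talagrand representation theorem.
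\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A subspace of $C(K,\er)$ which contains constants and separates points of a compact space $K$ is called simplicial if each point of $K$ has just one maximal representing measure. By a classical theorem, this happens exactly when no nonzero boundary measure annihilates all the continuous functions which are affine with respect to the subspace. For this theory, which grew out of the Choquet-Meyer theorem \cite{choquet-meyer}, we refer to \cite{bliedtner-hansen} and \cite[Chapter 6]{lmns}.

Norm-preserving representation of functionals by boundary measures was extended to complex spaces in \cite{hustad,hirsberg,fuhr-phelps,choquet-module}. For subspaces $H\subset C(K,E)$, where $E$ is a Banach space, it is due to P.~Saab \cite{saab-aeq,saab-canad} and, in full generality, to P.~Saab and M.~Talagrand \cite{saab-tal}. C.J.K.~Batty \cite{batty} ordered the vector measures themselves and related their maximality to that of their variations. These works reach vector measures through scalar measures on a larger space, typically $K\times B_{E^*}$.

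Uniqueness for such spaces $H$ was studied by O.~Kalenda and J.~Spurn\'y in \cite{ks}. They distinguished weak simpliciality from vector simpliciality and attached to these notions two spaces of affine functions, $A_c^w(H)$ and $A_c^v(H)$. Their central result \cite[Theorem 9.2]{ks} gives four characterizations of vector simpliciality for spaces containing constants. One of them says that $H$ is weakly simplicial and $A_c^v(H)=A_c^w(H)$. Their proof, the only one we know of, starts from the Borel measurability of the scalar dilation kernel. It then builds a vector-valued dilation operator and a companion operator on $K\times B_{E^*}$, and it quotes the scalar theorem mentioned above.

Our aim is to prove the same theorem without this machinery. The point is that the function $t\mapsto\norm{\f(t)}$ is $H$-convex whenever $\f\in A_c^w(H)$. So, if $\mu$ is a vector measure and $\sigma$ is a maximal measure above $\abs{\mu}$ in the Choquet ordering, then
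$$\abs{\int\f\di\mu}\le\int\norm{\f(t)}\di\abs{\mu}(t)\le\int\norm{\f(t)}\di\sigma(t),\quad \f\in A_c^w(H).$$
A Hahn-Banach extension dominated by the last seminorm is a vector measure with variation at most $\sigma$, and hence a boundary measure. Extending functionals under an integral majorant is an old device (see, e.g., \cite{strassen}), and moduli of scalar functions were used to study boundaries by G.~Choquet \cite{choquet-module}. What we add is the observation that this one step can replace the vector-valued constructions of \cite[Section 8]{ks}.

Section~\ref{sec:basic} fixes the definitions and recalls, with proofs, the properties of maximal measures which we need. In Section~\ref{sec:boundary} we prove one existence and one uniqueness statement for boundary measures. The theorem is deduced from them in Section~\ref{sec:main}. Section~\ref{sec:general} is not needed for that proof; it applies the method to the Saab-Talagrand theorem. We close with a comparison of the two proofs.

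\section{Function spaces and maximal measures -- basic facts}\label{sec:basic}

Let $K$ be a nonempty compact Hausdorff space and $E\ne\{0\}$ a Banach space over $\ef\in\{\er,\ce\}$. The symbols $M(K,\er)$, $M_+(K)$ and $M_1(K)$ stand for the signed, positive and probability Radon measures, and $\ep_t$ is the Dirac measure at $t$. By Singer's theorem (see \cite{hensgen}), $C(K,E)^*$ is isometric to the space $M(K,E^*)$ of regular $E^*$-valued Borel measures of bounded variation. We write $\mu(\f)$ for $\int\f\di\mu$, and similarly in the scalar case.

For $\mu\in M(K,E^*)$ and $x\in E$ let $\mu_x$ be the scalar measure $B\mapsto\mu(B)(x)$. For $\sigma\in M_+(K)$ and $x^*\in E^*$ let $\sigma\otimes x^*$ be the vector measure $B\mapsto\sigma(B)x^*$. Then $\abs{\mu_x}\le\norm{x}\abs{\mu}$ and $\abs{\sigma\otimes x^*}=\norm{x^*}\sigma$. Approximation by simple functions gives, for $\f\in C(K,E)$ and $g\in C(K,\ef)$,
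$$\abs{\mu(\f)}\le\int\norm{\f(t)}\di\abs{\mu}(t),\quad \mu(g\cdot x)=\mu_x(g),\quad (\sigma\otimes x^*)(\f)=x^*\Big(\int\f\di\sigma\Big).$$
Integrals of $E$-valued functions against scalar measures are Bochner integrals.

Let $H\subset C(K,E)$ be a linear subspace. For $\Lambda\in H^*$ put
$$M_\Lambda(H)=\{\mu\in M(K,E^*)\setsep \mu|_H=\Lambda,\ \norm{\mu}\le\norm{\Lambda}\}.$$
This set is nonempty by the Hahn-Banach theorem, and all its elements have norm exactly $\norm{\Lambda}$. Let $H_w\subset C(K,\ef)$ be the span of the functions $x^*\circ\h$, where $x^*\in E^*$ and $\h\in H$, and let $\phi\colon K\to B_{H_w^*}$ be the evaluation mapping. As in \cite{ks}, a scalar or vector measure $\mu$ on $K$ is \emph{$H$-boundary} if $\phi(\abs{\mu})$ is a maximal measure on the compact convex set $(B_{H_w^*},w^*)$.

\emph{From now until the end of Section~\ref{sec:main}, $H$ separates points of $K$ and contains all constant functions $K\to E$.}

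\subsection{Representing measures, affine functions and simpliciality}

Let $t\in K$ and $x^*\in E^*$. Constant functions show that the functional $\h\mapsto x^*(\h(t))$ on $H$ has norm $\norm{x^*}$. Its representing measures therefore form the set
$$M_{t,x^*}(H)=\{\mu\in M(K,E^*)\setsep \norm{\mu}\le\norm{x^*},\ \mu(\h)=x^*(\h(t))\mbox{ for }\h\in H\}.$$
We also put
$$M_t(H)=\Big\{\sigma\in M_1(K)\setsep \int\h\di\sigma=\h(t)\mbox{ for }\h\in H\Big\}.$$
(In \cite{ks} one takes the scalar measures of least norm satisfying this identity. This is the same set, since the identity forces $\sigma(K)=1$ and holds for $\ep_t$.) The two spaces of affine functions are
$$\begin{aligned}
A_c^w(H)&=\Big\{\f\in C(K,E)\setsep \int\f\di\sigma=\f(t)\mbox{ for all }t\mbox{ and }\sigma\in M_t(H)\Big\},\\
A_c^v(H)&=\{\f\in C(K,E)\setsep \mu(\f)=x^*(\f(t))\mbox{ for all }t,x^*\mbox{ and }\mu\in M_{t,x^*}(H)\}.
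\end{aligned}$$
Following \cite[Section 6]{ks}, we call $H$
\begin{itemize}
\item \emph{weakly simplicial} if each $M_t(H)$ has exactly one $H$-boundary element;
\item \emph{vector simplicial} if the same is true of each $M_{t,x^*}(H)$;
\item \emph{functionally vector simplicial} if the same is true of each $M_\Lambda(H)$, $\Lambda\in H^*$.
\end{itemize}

\subsection{Maximal measures}

Consider the cone of continuous \emph{$H$-convex} functions
$$S=\{f\in C(K,\er)\setsep f(t)\le\sigma(f)\mbox{ for all }t\in K\mbox{ and }\sigma\in M_t(H)\}.$$
For $\sigma,\tau\in M_+(K)$ we write $\sigma\prec\tau$ if $\sigma(f)\le\tau(f)$ for each $f\in S$. The symbol $\le$ is kept for the usual setwise order of measures. Maximality always refers to $\prec$.

Boundary measures have the following standard description on $K$ itself, which is the only one we use in Sections~\ref{sec:boundary} and~\ref{sec:main}:
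\begin{equation}\label{eq:bd}
\mu\mbox{ is $H$-boundary}\iff\abs{\mu}\mbox{ is maximal}.
\end{equation}
Indeed, $\prec$ is the Choquet ordering of the real function space $\Re H_w$. By \cite[Proposition 4.28]{lmns}, a positive measure is maximal for a real function space if and only if its image under the evaluation mapping is maximal on the state space. The state space of $\Re H_w$ is canonically the closed face $\{\psi\in B_{H_w^*}\setsep\psi(1)=1\}$, and a measure on a closed face is maximal there if and only if it is maximal on the whole ball.

For $f\in C(K,\er)$ let $\widehat f=\inf\{g\in -S\setsep g\ge f\}$. This is a bounded upper semicontinuous function. The next lemma is classical (cf.\ \cite[Chapter 3]{lmns}), its last assertion being Mokobodzki's test.

\begin{lemma}\label{L:max}
Let $\sigma\in M_+(K)$.
\begin{enumerate}[$(a)$]
\item The relation $\prec$ is a partial order, comparable measures have equal norms, and $M_t(H)=\{\tau\setsep\ep_t\prec\tau\}$ for $t\in K$. There is a maximal $\tau$ with $\sigma\prec\tau$.
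\item For each $f\in C(K,\er)$ we have
$$\sigma(\widehat f\,)=\inf\{\sigma(g)\setsep g\in -S,\ g\ge f\}=\max\{\tau(f)\setsep\sigma\prec\tau\}.$$
\item $\sigma$ is maximal if and only if $\sigma(\widehat f-f)=0$ for each $f\in C(K,\er)$. Consequently, maximal measures form a convex cone, and $\tau$ is maximal whenever $0\le\tau\le\sigma$ and $\sigma$ is maximal. In particular, $H$-boundary measures form a linear subspace of $M(K,E^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: The cone $S$ is stable under finite maxima and contains $\Re H_w$, including the constants. So $S-S$ is dense in $C(K,\er)$ by the lattice Stone-Weierstrass theorem, and the first sentence follows. The sets $\{\tau\setsep\rho\prec\tau\}$, $\rho\in M_+(K)$, are weak$^*$ compact. Hence each chain has an upper bound and Zorn's lemma applies.

$(b)$: The first equality is the monotone convergence theorem for downward directed families of continuous functions. Denote the infimum by $p(f)$. Then $p$ is sublinear, and $\tau(f)\le p(f)$ whenever $\sigma\prec\tau$. Conversely, a linear functional $\tau$ dominated by $p$ is positive, as $p(f)\le0$ for $f\le0$. It satisfies $\sigma\prec\tau$, as $p=\sigma$ on $-S$. The second equality now follows from the Hahn-Banach theorem.

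$(c)$: By $(b)$, the condition says that each $\tau\succ\sigma$ satisfies $\tau(f)\le\sigma(f)$ for all $f\in C(K,\er)$, that is, $\tau=\sigma$. The consequences follow from $\widehat f-f\ge0$ and \eqref{eq:bd}.
\end{proof}

\section{Existence and uniqueness of boundary measures}\label{sec:boundary}

Here we show that each vector measure agrees on $A_c^w(H)$ with a boundary measure, and that this boundary measure is unique if $H$ is weakly simplicial.

\subsection{Existence}

We begin with the form of the Hahn-Banach theorem announced in the introduction.

\begin{lemma}\label{L:dom}
Let $\sigma\in M_+(K)$ and let $\Lambda$ be a linear functional on a subspace $Y\subset C(K,E)$ such that
$$\abs{\Lambda(\f)}\le\int\norm{\f(t)}\di\sigma(t),\quad\f\in Y.$$
Then there is $\nu\in M(K,E^*)$ with $\nu|_Y=\Lambda$ and $\abs{\nu}\le\sigma$.
\end{lemma}

\begin{proof}
The right-hand side is a continuous seminorm on $C(K,E)$. Let $\nu\in M(K,E^*)$ be an extension of $\Lambda$ dominated by it. For $x\in E$ and $g\in C(K,\ef)$ we have $\abs{\nu_x(g)}=\abs{\nu(g\cdot x)}\le\norm{x}\sigma(\abs{g})$, so $\abs{\nu_x}\le\norm{x}\sigma$. Thus $\norm{\nu(B)}\le\sigma(B)$ for each Borel set $B$, which gives $\abs{\nu}\le\sigma$.
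\end{proof}

\begin{prop}\label{P:exist}
For each $\mu\in M(K,E^*)$ there is an $H$-boundary measure $\nu\in M(K,E^*)$ such that $\norm{\nu}\le\norm{\mu}$ and $\nu=\mu$ on $A_c^w(H)$.
\end{prop}

\begin{proof}
Choose a maximal $\sigma$ with $\abs{\mu}\prec\sigma$. Let $\f\in A_c^w(H)$. For $\tau\in M_t(H)$ we have $\norm{\f(t)}=\norm{\int\f\di\tau}\le\int\norm{\f(s)}\di\tau(s)$. So $\norm{\f(\cdot)}\in S$, and
$$\abs{\mu(\f)}\le\int\norm{\f(t)}\di\abs{\mu}(t)\le\int\norm{\f(t)}\di\sigma(t).$$
Lemma~\ref{L:dom} provides $\nu$ with $\nu=\mu$ on $A_c^w(H)$ and $\abs{\nu}\le\sigma$. Then $\norm{\nu}\le\norm{\sigma}=\norm{\mu}$, and $\nu$ is $H$-boundary by Lemma~\ref{L:max}$(c)$.
\end{proof}

\subsection{Uniqueness}

For $E=\er$ the next proposition is the nontrivial half of the classical theorem recalled in the introduction. In \cite{ks} it is reduced to that theorem by means of the measures $\mu_x$. We use the same measures, but we also prove the scalar part. Step~1 is an argument of Choquet-Meyer type \cite{choquet-meyer}. In Step~2 the Krein-\v Smulian theorem spares us any construction of continuous affine functions.

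\begin{prop}\label{P:unique}
If $H$ is weakly simplicial and $\mu\in A_c^w(H)^\perp$ is $H$-boundary, then $\mu=0$.
\end{prop}

\begin{proof}
Let $\delta_t$ be the only maximal measure in $M_t(H)$. By Lemma~\ref{L:max}$(a)$ it is the $\prec$-largest element of $M_t(H)$. Hence Lemma~\ref{L:max}$(b)$, applied to $\ep_t$, gives
\begin{equation}\label{eq:delta}
\widehat f(t)=\delta_t(f),\quad f\in S,\ t\in K.
\end{equation}

{\tt Step 1:} Above each $\sigma\in M_+(K)$ there is only one maximal measure $D\sigma$.

\smallskip

Let $\tau_1,\tau_2\succ\sigma$ be maximal and let $f\in S$. If $g\in -S$ and $g\ge f$, then \eqref{eq:delta} yields $\widehat f(t)+\widehat{(-g)}(t)=\delta_t(f-g)\le0$ for each $t\in K$. So, by Lemma~\ref{L:max}$(b)$,
$$\tau_1(f)-\tau_2(g)\le\sigma(\widehat f\,)+\sigma\big(\widehat{(-g)}\big)\le0.$$
Taking the infimum over $g$ we get $\tau_1(f)\le\tau_2(\widehat f\,)=\tau_2(f)$. Thus $\tau_1\prec\tau_2$, and so $\tau_1=\tau_2$.

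Since maximal measures form a convex cone, uniqueness implies that $D$ is additive and positively homogeneous. We extend it to a linear operator on $M(K,\er)$.

\smallskip

{\tt Step 2:} The kernel $N$ of $D$ is weak$^*$ closed.

\smallskip

The closed unit ball of $N$ equals
$$\{\alpha-\beta\setsep\alpha,\beta,\gamma\in M_+(K),\ \alpha\prec\gamma,\ \beta\prec\gamma,\ \alpha(1)+\beta(1)\le1\}.$$
Indeed, for such a triple we have $D\alpha=D\gamma=D\beta$. Conversely, for $\rho\in N$ with $\norm{\rho}\le1$ we take $\alpha=\rho^+$, $\beta=\rho^-$ and $\gamma=D\rho^+=D\rho^-$. The triples form a weak$^*$ closed set, which is bounded because $\gamma(1)=\alpha(1)$. So the ball of $N$ is weak$^*$ compact, and the Krein-\v Smulian theorem applies.

\smallskip

{\tt Step 3:} $\mu=0$.

\smallskip

Fix $x\in E$ and put $\rho=\Re\mu_x$. Suppose that $a\in C(K,\er)$ is annihilated by $N$. For $\sigma\in M_t(H)$ we have $D\sigma=\delta_t=D\ep_t$, hence $\sigma(a)=a(t)$. Therefore $a\cdot x\in A_c^w(H)$ and $\rho(a)=\Re\mu(a\cdot x)=0$. By Step~2 and the bipolar theorem, $\rho\in N$.

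On the other hand, the measures $\rho^\pm\le\norm{x}\abs{\mu}$ are maximal, so $\rho=D\rho=0$. As $x$ was arbitrary (and $\Im\mu_x=-\Re\mu_{ix}$ if $\ef=\ce$), we obtain $\mu=0$.
\end{proof}

\section{Characterizations of vector simpliciality}\label{sec:main}

Before proving the theorem we record what follows directly from the definitions (cf.\ \cite[Lemmata 7.8 and 9.1]{ks}).

\begin{obs}\label{obs}
Let $t\in K$ and $x^*\in E^*$.
\begin{enumerate}[$(a)$]
\item If $\sigma\in M_t(H)$, then $\sigma\otimes x^*\in M_{t,x^*}(H)$.
\item $H\subset A_c^v(H)\subset A_c^w(H)$.
\item $M_{t,x^*}(A_c^v(H))=M_{t,x^*}(H)$, and the spaces $H$ and $A_c^v(H)$ have the same boundary measures.
\end{enumerate}
\end{obs}

\begin{proof}
Assertion $(a)$ and the first inclusion in $(b)$ are clear. If $\f\in A_c^v(H)$ and $\sigma\in M_t(H)$, then $(a)$ gives $x^*(\int\f\di\sigma)=x^*(\f(t))$ for all $x^*\in E^*$. This proves the second inclusion.

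In particular, $A_c^v(H)$ contains constants and separates points, and the equality in $(c)$ holds by the definition of this space. Finally, $(b)$ yields $M_t(A_c^v(H))=M_t(H)$ for all $t$. So the two spaces define the same ordering $\prec$, and \eqref{eq:bd} applies.
\end{proof}

We can now prove \cite[Theorem 9.2]{ks}. We keep the numbering of its conditions and the order of the implications used there.

\begin{thm}[Kalenda and Spurn\'y]\label{T:main}
For a linear subspace $H\subset C(K,E)$ which contains constants and separates points of $K$, the following five conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $H$ is vector simplicial.
\item $A_c^v(H)$ is vector simplicial.
\item $A_c^v(H)$ is functionally vector simplicial.
\item $H$ is weakly simplicial and $A_c^v(H)=A_c^w(H)$.
\item $A_c^v(H)^\perp$ contains no nonzero $H$-boundary measure.
\end{enumerate}
\end{thm}

\begin{proof}
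$(1)\implies(4)$: Fix $t\in K$ and a maximal measure $\delta\in M_t(H)$. For each $x^*\in E^*$ the measure $\delta\otimes x^*$ is an $H$-boundary element of $M_{t,x^*}(H)$, hence the only one. Taking $x^*\ne0$ we see that $\delta$ is unique, so $H$ is weakly simplicial.

Now let $\mu\in M_{t,x^*}(H)$ and let $\nu$ be given by Proposition~\ref{P:exist}. As $H\subset A_c^w(H)$, we have $\nu\in M_{t,x^*}(H)$, and so $\nu=\delta\otimes x^*$. For $\f\in A_c^w(H)$ it follows that
$$\mu(\f)=\nu(\f)=x^*\Big(\int\f\di\delta\Big)=x^*(\f(t)).$$
Thus $A_c^w(H)\subset A_c^v(H)$. The reverse inclusion is Observation~\ref{obs}$(b)$.

$(4)\implies(5)$: Apply Proposition~\ref{P:unique}.

$(5)\implies(3)$: Let $\Lambda\in A_c^v(H)^*$. Since $A_c^v(H)\subset A_c^w(H)$, Proposition~\ref{P:exist} turns any element of $M_\Lambda(A_c^v(H))$ into an $H$-boundary one. The difference of two such measures is an $H$-boundary element of $A_c^v(H)^\perp$, so it is zero. By Observation~\ref{obs}$(c)$, $H$-boundary means the same as $A_c^v(H)$-boundary.

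$(3)\implies(2)$: Condition $(2)$ is a special case of $(3)$.

$(2)\implies(1)$: Apply Observation~\ref{obs}$(c)$.
\end{proof}

\section{The representation theorem for general function spaces}\label{sec:general}

Proposition~\ref{P:exist} could also be derived from the theorem of \cite{saab-tal}, applied to $A_c^w(H)$. That would only move the work elsewhere: the proof recalled in \cite[Theorem 6.2]{ks} rests on a lengthy computation of envelopes in \cite[Theorem 5.10]{ks}. We show instead that Lemma~\ref{L:dom} yields this theorem as well. Here $H$ need not contain constants or separate points.

Let $X$ be a dual unit ball with the weak$^*$ topology and let $S_\ef$ be the set of scalars of modulus one. A function $F$ on $X$ is \emph{invariant} if $F(\alpha\psi)=F(\psi)$ for $\alpha\in S_\ef$ and $\psi\in X$. Measures on $X$ are ordered by the continuous convex functions, and $F^*$ denotes the infimum of the continuous affine majorants of $F$. We use two classical facts.
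\begin{itemize}
\item Each positive measure on $X$ lies below a maximal one, and maximal measures are carried by $\overline{\ext X}$ (see \cite[\S I.4]{alfsen}).
\item A measure $\lambda\in M_+(X)$ is maximal if and only if $\lambda(F^*)=\lambda(F)$ for each invariant continuous convex $F$ (see \cite[Lemma 4.1]{effros} and \cite[Fact 2.1]{ks-scalar}).
\end{itemize}

\begin{thm}[Saab and Talagrand]
Let $H\subset C(K,E)$ be any linear subspace and let $\Lambda\in H^*$. Then $M_\Lambda(H)$ contains an $H$-boundary measure.
\end{thm}

\begin{proof}
Pick $\mu\in M_\Lambda(H)$ and a maximal measure $\lambda$ on $X=B_{H_w^*}$ above $\phi(\abs{\mu})$. By the bipolar and Milman theorems, $\ext X$ lies in the compact set $S_\ef\cdot\phi(K)$. So $\lambda$ is the image of a positive Radon measure on $S_\ef\times K$ under $(\alpha,t)\mapsto\alpha\phi(t)$. Let $\sigma$ be the projection of that measure to $K$. Then
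\begin{equation}\label{eq:inv}
\phi(\sigma)(G)=\lambda(G)\quad\mbox{for each invariant bounded Borel function $G$ on }X.
\end{equation}
Taking $G=1$ we get $\norm{\sigma}=\norm{\Lambda}$. If $F$ is invariant, so is $F^*$, and hence \eqref{eq:inv} shows that $\phi(\sigma)$ is maximal. (This transfer of maximality comes from the scalar theory, see \cite{hirsberg} and \cite[Lemma 3.6]{ks-scalar}.)

For $\h\in H$ define an invariant convex function on $X$ by
$$q(\psi)=\sup\{\abs{\psi(x^*\circ\h)}\setsep x^*\in B_{E^*}\}.$$
It is continuous, because $\{x^*\circ\h\setsep x^*\in B_{E^*}\}$ is totally bounded by the Arzel\`a-Ascoli theorem. Since $q(\phi(t))=\norm{\h(t)}$, \eqref{eq:inv} gives
$$\abs{\Lambda(\h)}\le\phi(\abs{\mu})(q)\le\lambda(q)=\int\norm{\h(t)}\di\sigma(t).$$
By Lemma~\ref{L:dom} there is $\nu$ with $\nu|_H=\Lambda$ and $\abs{\nu}\le\sigma$. As $\norm{\nu}\ge\norm{\Lambda}=\norm{\sigma}$, we have $\abs{\nu}=\sigma$. So $\nu$ belongs to $M_\Lambda(H)$ and is $H$-boundary.
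\end{proof}

\section{Overview of the proof}

Theorem~\ref{T:main} is a formal consequence of Propositions~\ref{P:exist} and~\ref{P:unique}, and this formal part follows \cite{ks}. The simplification lies in how the two propositions are obtained.

The counterpart of Proposition~\ref{P:exist} in \cite{ks} is the vector-valued dilation of a measure. It is available only for weakly simplicial spaces. Its construction and use require the measurability and the other properties of the kernel $t\mapsto\delta_t$ from \cite[Theorems 6.8 and 6.11]{lmns}, their extension to vector-valued functions and measures in \cite[Lemma 8.1]{ks}, and a passage to $K\times B_{E^*}$ in \cite[Lemma 8.2]{ks}. All of this is replaced by the $H$-convexity of $\norm{\f(\cdot)}$ and one Hahn-Banach extension, with no simpliciality assumed.

The counterpart of Proposition~\ref{P:unique} is deduced in \cite{ks} from the scalar case of the theorem. Here it is proved directly, and the kernel $t\mapsto\delta_t$ enters only through the pointwise identity \eqref{eq:delta}.

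Apart from the standard description \eqref{eq:bd} of boundary measures, the proof of Theorem~\ref{T:main} quotes nothing from Choquet theory. It uses only basic properties of Radon measures, the description of $C(K,E)^*$, Zorn's lemma, and the Hahn-Banach, Banach-Alaoglu, Krein-\v Smulian and Stone-Weierstrass theorems.

\end{document}
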